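# Staircase Encodings, Queues and Differentially Transcendental Permutation Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bean, Nadeau and Ulfarsson used the staircase encoding to enumerate $\mathrm{Av}(2314,3124,1\oplus P)$ when every pattern in $P$ is skew-indecomposable. We remove this hypothesis. For every $P$ we give a bijection with the histories of a queue. For finite $P$, this reduces the enumeration in polynomial time to classes in which $1\oplus P$ is replaced by shorter patterns. The reduction is algebraic if each pattern has at most one skew component of size greater than one, and this fails for the first pattern with two. Indeed, we write the generating function of $\mathrm{Av}(2314,3124,14523)$ as a continued fraction of Rogers–Ramanujan type and prove that it satisfies no algebraic differential equation. Our criterion also proves the same for $\mathrm{Av}(4123,4231,4312)$, as conjectured by Albert, Homberger, Pantone, Shar and Vatter.

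## 1 Introduction

We write a permutation of size $n$ as a word $\sigma_1\cdots\sigma_n$ and picture it as the set of points $(i,\sigma_i)$. It *contains* a pattern $\pi$ if one of its subsequences is in the same relative order as $\pi$, and *avoids* $\pi$ otherwise. For example, $14523$ contains $3412$ and avoids $321$. The permutations avoiding every member of a set $P$ form the *permutation class* $\mathrm{Av}(P)$. Patterns are always non-empty. We put
$$\mathcal C(P)=\mathrm{Av}(\{2314,3124\}\cup P),\qquad A_P(x)=\sum_{\sigma\in\mathcal C(P)}x^{|\sigma|}.$$

The *sum* $\alpha\oplus\beta$ places $\beta$ north-east of $\alpha$, and the *skew-sum* $\alpha\ominus\beta$ places it south-east. Both operations extend elementwise to sets. Every permutation is uniquely a skew-sum of non-empty skew-indecomposable permutations, its *components*. A component is *large* if it has size at least two. Thus $4231=1\ominus12\ominus1$ has one large component, and $3412=12\ominus12$ is the only permutation of size at most four with two.

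The staircase encoding is due to Bean, Tannock and Ulfarsson (2020). Bean, Nadeau and Ulfarsson (2021, Theorem 4.2 and Corollary 4.3) refined it and described $\mathcal C(1\oplus P)$ by weighted independent sets, provided that every pattern of $P$ has a single component. Their enumeration is equivalent to
$$(A-1)(1-wA)=xA,\qquad\text{where } A=A_{1\oplus P},\quad w=1-1/A_P. \tag{1}$$
They prove a parallel result inside $\mathrm{Av}(2413,3142)$, where all subclasses have algebraic generating functions by Albert and Atkinson (2005). We will see that $\mathrm{Av}(2314,3124)$ behaves very differently.

Garrabrant and Pak (2015) showed that a finitely based class need not have a D-finite generating function, using a huge set of patterns of size $80$. To our recollection, they also announced in lectures that their construction extends to D-algebraicity. Albert, Homberger, Pantone, Shar and Vatter (2018) conjectured that several classes with small bases, including $\mathrm{Av}(4123,4231,4312)$, are not D-algebraic. Zinn-Justin (2026) enumerated this class and $\mathrm{Av}(4123,4312)$ and proved the weaker statement that they are not D-finite. He also reports exact formulas, announced by Bousquet-Mélou, Bouvel and Pantone, for a symmetry of the first class. We know of no earlier proof that a class with a small explicit basis is not D-algebraic.

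In Section 2 we turn weighted independent sets into histories of a queue, which describes $\mathcal C(1\oplus P)$ for all $P$. Section 3 counts these histories when $P$ is finite. Section 4 gives a closed form for a family of patterns with two components. In Section 5 we prove a criterion for differential transcendence, and in Section 6 we apply it to $\mathrm{Av}(2314,3124,14523)$ and $\mathrm{Av}(4123,4231,4312)$. The table summarizes the results on $\mathcal C(1\oplus P)$.

| Condition on $P$ | Result | Reference |
|---|---|---|
| none | bijection | Theorem 2.2 |
| finite | polynomial-time reduction | Theorem 3.2 |
| finite, at most one large component per pattern | algebraic reduction | Theorem 3.3 |
| $Q\cup(R\ominus R)$, with $Q$ and $R$ skew-indecomposable | continued fraction | Theorem 4.3 |
| $\{3412\}$ | not D-algebraic | Theorem 6.2 |

### 1.1 D-finite and D-algebraic series

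A series $f(x)$ is *D-finite* if it satisfies a non-trivial linear differential equation with polynomial coefficients. It is *D-algebraic* if $E(x,f,f',\dots,f^{(m)})=0$ for some non-zero polynomial $E$, and *differentially transcendental* otherwise. Algebraic series are D-finite, and D-finite series are D-algebraic.

We use three standard facts. Both properties survive an algebraic change of variable. The D-algebraic Laurent series form a field. A convergent D-finite series continues analytically along every path that avoids a certain finite set.

## 2 Going from independent sets to queues

Let $\mu_1>\dots>\mu_n$ be the left-to-right minima of a permutation. Any other point is north-east of exactly the minima $\mu_i,\dots,\mu_j$ for some $i\le j$. We say that it lies in the *cell* $(i,j)$, in row $i$ and column $j$. The *staircase encoding* records $n$ and, for each non-empty or *active* cell, the pattern formed by its points, called its *weight*.

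The *up-core* is the graph joining $(i,j)$ to $(k,\ell)$ when $i>k$ and $j<\ell$. Its independent sets are the chains of cells in the coordinatewise order. We need only the case $P=\emptyset$ of the result that we are extending.

**Theorem 2.1** (Bean, Nadeau and Ulfarsson 2021, Lemma 3.1 and Theorem 4.2). The staircase encoding is a bijection from the permutations in $\mathcal C(\emptyset)$ with $n$ left-to-right minima to the chains of cells weighted by non-empty members of $\mathcal C(\emptyset)$. The points other than the minima form the skew-sum of the weights, taken in the order of the chain.

A *block* is a non-empty skew-indecomposable member of $\mathcal C(\emptyset)$. Consider a first-in first-out queue of blocks with three operations:

- $U_\beta$ appends the block $\beta$ at the back;
- $D$ removes the block at the front;
- $M$ leaves the queue unchanged.

The *content* of the queue is the skew-sum of its blocks from front to back. A *history* is a sequence of operations that begins and ends with the empty queue, and in which no $U_\beta$ is immediately followed by $D$. Its *size* is the number of operations $M$ plus the total size of its blocks. A history splits uniquely into *rounds* of the form $U\cdots U\,M\,D\cdots D$. It is a *$P$-history* if the content avoids $P$ at all times.

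**Theorem 2.2.** For every set of patterns $P$, there is a size-preserving bijection between $\mathcal C(1\oplus P)$ and the $P$-histories. The number of left-to-right minima corresponds to the number of rounds.

*Proof.* Since $2314$ and $3124$ are skew-indecomposable, a permutation is in $\mathcal C(\emptyset)$ if and only if its components are blocks. Split each weight in Theorem 2.1 into components. A permutation $\sigma\in\mathcal C(\emptyset)$ with $n$ minima becomes a list of blocks $\beta_1,\dots,\beta_m$ with cells $(i_1,j_1),\dots,(i_m,j_m)$. The only conditions are that $1\le i_s\le j_s\le n$ and that both coordinates increase weakly.

Append $\beta_s$ in round $i_s$ and remove it in round $j_s$. The conditions say exactly that this is a history with $n$ rounds. We thus have a bijection between $\mathcal C(\emptyset)$ and all histories.

At the $k$-th operation $M$, the queue holds the blocks with $i_s\le k\le j_s$. Its content is therefore the pattern formed by the points north-east of $\mu_k$. The first point of an occurrence of $1\oplus\pi$ can be taken to be a left-to-right minimum, so $\sigma$ avoids $1\oplus P$ if and only if these $n$ contents avoid $P$. Every other content during round $k$ is contained in the content at its operation $M$. ∎

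When all patterns of $P$ are skew-indecomposable, the condition applies to each block separately, which is the situation behind (1). In general, blocks that share the queue interact.

## 3 Avoiding a finite set of patterns

In this section $P$ is finite. A *factor* is the skew-sum of one or more consecutive components of a pattern of $P$. It is a *prefix* if these components include the first one. Let $\mathcal F$ be the set of factors, so that $P\subseteq\mathcal F$. The *auxiliary series* are the $A_{P'}$ with $P\subseteq P'\subseteq\mathcal F$. They take over the role of $A_P$ in (1).

The *profile* of a permutation is the set of factors it contains. For $\tau\subseteq\mathcal F\setminus P$, let $I_\tau(x)$ count the blocks with profile $\tau$.

**Lemma 3.1.** Each $I_\tau$ is a rational function of the auxiliary series, whose denominator equals $1$ at $x=0$.

*Proof.* Let $S_\tau$ count the permutations of $\mathcal C(P)$ with profile $\tau$. Since $\sum_{\tau'\subseteq\tau}S_{\tau'}=A_{\mathcal F\setminus\tau}$, each $S_\tau$ is an integer combination of auxiliary series.

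A factor occurs in $\sigma'\ominus\sigma''$ if and only if it equals $\rho'\ominus\rho''$, where $\sigma'$ contains $\rho'$ and $\sigma''$ contains $\rho''$. Each of $\rho'$ and $\rho''$ is empty or a factor. The profile of the skew-sum is therefore a function $\tau'*\tau''\supseteq\tau'\cup\tau''$ of the two profiles, with $\tau'*\emptyset=\tau'$. Removing the first component gives
$$S_\tau-[\tau=\emptyset]=\sum_{\tau'*\tau''=\tau}I_{\tau'}S_{\tau''}.$$
This is a linear system for the $I_{\tau'}$ whose matrix is the identity at $x=0$. ∎

**Theorem 3.2.** For fixed finite $P$, the coefficients of $A_{1\oplus P}$ up to $x^N$ can be computed from those of the auxiliary series in time polynomial in $N$.

*Proof.* Let $h$ be the length of the queue. For a prefix $\rho$, let $e_\rho$ be the least $e$ such that the skew-sum of the last $e$ blocks contains $\rho$, with $e_\rho=\infty$ if there is none. For the empty permutation put $e_\varepsilon=0$. The content avoids $P$ exactly when $e_\pi=\infty$ for all $\pi\in P$. The operations act as follows.

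- $U_\beta$ replaces $e_\rho$ by $1+\min e_{\rho'}$. The minimum is over the decompositions $\rho=\rho'\ominus\rho''$ in which $\rho''$ is empty or belongs to the profile of $\beta$.
- $D$ replaces $e_\rho$ by $\infty$ if $e_\rho=h$, and otherwise leaves it unchanged.
- $M$ changes nothing.

Define the *control* to be the vector $(e_\rho)$ together with a bit recording whether the last operation appended a block. The $P$-histories are then counted by walks on pairs $(h,\text{control})$. In these walks $M$ has weight $x$, $D$ has weight $1$, and appending a block of profile $\tau$ has weight $I_\tau$.

A history of size at most $N$ has at most $2N$ operations, and its walk stays in a set of at most $2(N+1)^{|\mathcal F|+1}$ pairs. Lemma 3.1 and dynamic programming finish the proof. ∎

**Theorem 3.3.** If $P$ is finite and each of its patterns has at most one large component, then $A_{1\oplus P}$ is algebraic over the field generated by $x$ and the auxiliary series.

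*Proof.* Let $L$ be the largest size of a pattern of $P$. We claim that, during a $P$-history, every finite $e_\rho$ is at most $L$.

Let $\rho$ be a prefix of $\pi=\delta_i\ominus\alpha\ominus\delta_j$, where $\delta_i$ is the decreasing permutation of size $i$ and $\alpha$ is skew-indecomposable. If $\rho$ is decreasing, then any $|\rho|$ blocks contain it and the claim holds. Otherwise, take an occurrence of $\rho$ in the content $\beta_1\ominus\dots\ominus\beta_h$. Its copy of $\alpha$ lies in one block $\beta_k$. Fewer than $j$ blocks follow $\beta_k$, since $\pi$ is avoided. If $k\le i$, then $h<i+j$. If $k>i$, we may take the copy of $\delta_i$ from the $i$ blocks just before $\beta_k$. In both cases $e_\rho\le i+j\le L$.

Only finitely many controls are therefore needed. Let $\mathsf U$, $\mathsf M$ and $\mathsf D_h$ be the weighted transition matrices on these controls, where $\mathsf D_h$ describes a removal from a queue of length $h$. The first two do not depend on $h$, and $\mathsf D_h$ is the same for all $h>L$. Let the matrix $G_h$ count walks that start and end at length $h$ and never go below it. Then
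$$G_h=\mathrm{Id}+(\mathsf M+\mathsf U\,G_{h+1}\mathsf D_{h+1})\,G_h,\qquad G_{L+1}=G_L.$$

For $h=L$, this is a square polynomial system in the entries of $G_L$. Its Jacobian is the identity at $x=0$, where $\mathsf M$ and $\mathsf U$ vanish. Hence these entries are algebraic over the field generated by $x$ and the $I_\tau$ (Lang 2002, Chapter VIII, §5). The matrices $G_{L-1},\dots,G_0$ follow by matrix inversion, and $A_{1\oplus P}$ is an entry of $G_0$. Lemma 3.1 completes the proof. ∎

## 4 Avoiding patterns with two components

Given $a$, $b$ and $q$, set $\lambda_0=a$, $\lambda_1=b$ and $\lambda_{k+2}=q\lambda_k$, and define
$$\Phi(a,b;q)=\cfrac1{1-\cfrac{\lambda_0}{1-\cfrac{\lambda_1}{1-\cdots}}}.$$
By Flajolet (1980), $\Phi$ counts Dyck paths in which an up step from level $k$ and its matching down step together have weight $\lambda_k$. We first record how this continued fraction arises.

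**Lemma 4.1.** Let $t,\theta,q,\gamma_0,\gamma_1\in\mathbb Q[[x]]$, with $t(0)=0$. Suppose that $Y\in\mathbb Q[s][[x]]$ satisfies
$$t(1+s)(1+\theta s)Y(qs)-sY(s)=\gamma_0+\gamma_1s.$$
Then $\gamma_0=t(\gamma_0-\gamma_1)\,\Phi(t\theta,tq;q)$.

*Proof.* Put $y_n=[s^n]Y(qs)$ and $v_n=\theta y_n+y_{n+1}$. The constant coefficient gives $ty_0=\gamma_0$. The other coefficients give
$$y_0=\gamma_0-\gamma_1+tv_0,\qquad y_n=tq^n(v_{n-1}+v_n)\quad(n\ge1).$$

Place $y_n$ at level $2n$ and $v_n$ at level $2n+1$, and substitute these relations repeatedly into $y_0$. A step leaving level $2n$ has weight $tq^n$. A step leaving an odd level has weight $1$ upwards and $\theta$ downwards. Every second step carries a factor $t$, so the process converges in $\mathbb Q[[x]]$.

It expresses $y_0$ as $\gamma_0-\gamma_1$ times a sum over Dyck paths. A matched pair of steps has weight $t\theta q^n$ from level $2n$ and $tq^{n+1}$ from level $2n+1$. Hence $y_0=(\gamma_0-\gamma_1)\Phi(t\theta,tq;q)$. ∎

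For the rest of the section, $Q$ and $R$ are sets of skew-indecomposable patterns and $P=Q\cup(R\ominus R)$. A block avoiding $P$ is *white* if it avoids $R$, and *red* otherwise. A skew-sum of such blocks avoids $P$ if and only if at most one of them is red. If $w(x)$ and $r(x)$ count the white and red blocks, it follows that
$$A_{Q\cup R}=\frac1{1-w},\qquad A_P=\frac1{1-w}+\frac r{(1-w)^2}. \tag{2}$$
These equations determine $w$ and $r$. By Theorem 2.2, $A=A_{1\oplus P}$ counts the histories of white and red blocks in which the queue never holds two red blocks.

**Proposition 4.2.** Let $\phi(u)=(1-wu)/(1-x-wu)$. There is a series $H\in\mathbb Q[u][[x]]$ such that
$$\big((1-u)(1-wu)+xu\big)H(u)=A-u-ru\,(\phi(u)-1)\,H(\phi(u)). \tag{3}$$

*Proof.* Let $F(u)$ count the sequences of rounds that start from the empty queue, never hold two red blocks, and end with no red block in the queue. The variable $u$ marks the final length, so $F(0)=A$. Put $H(u)=F(u)/(1-wu)$, which allows some further white blocks to be appended.

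Cut a non-empty sequence at the start of the last round that begins with no red block in the queue. We count what follows, omitting for now the final run of removals of white blocks.

If no red block is appended in that round, then it is the last round, and the contribution is $xH(u)$.

Otherwise a red block is appended behind some number $k$ of white blocks. It is present in $m\ge1$ rounds and leaves in the last one. The removals of the $k$ blocks ahead of it can be distributed among these rounds in $\binom{k+m-1}{k}$ ways. Each round appends any number of white blocks behind it. Since
$$\sum_{m\ge1}\binom{k+m-1}{k}\Big(\frac{x}{1-wu}\Big)^m=(\phi(u)-1)\,\phi(u)^k,$$
the two cases together contribute
$$g(u)=xH(u)+r(\phi(u)-1)H(\phi(u)).$$

The final run of removals replaces $u^j$ by $1+u+\dots+u^j$. Hence
$$F(u)=1+\frac{g(1)-ug(u)}{1-u}.$$
Setting $u=0$ gives $A=1+g(1)$. Thus $(1-u)F(u)=A-u-ug(u)$, which is (3). ∎

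We solve (3) by conjugating $\phi$ to a dilation, a standard device for kernel equations. For $w=x$, the same kernel and essentially the same substitution appear in Zinn-Justin (2026).

**Theorem 4.3.** Let $P=Q\cup(R\ominus R)$, with $w$ and $r$ as in (2). Define power series by $\xi=x(1+\xi)(1+\eta)$ and $\eta=w(1+\xi)(1+\eta)$, and put
$$q=\xi\eta,\qquad\theta=\frac{\eta(1+\xi)}{1+\eta},\qquad t=\frac{r\,\xi(1+\xi)}{(1-\theta)^2}.$$
Then
$$A_{1\oplus P}=\frac{1+\xi}{1-t(1-\theta)\,\Phi(t\theta,tq;q)}.$$

*Proof.* Let $u=u(s)=(1+\xi)(1+s)/(1+\theta s)$, an element of $\mathbb Q[s][[x]]$. Writing $x$ and $w$ in terms of $\xi$ and $\eta$, direct substitution gives
$$(1-u)(1-wu)+xu=-\frac{(1-\theta)^2s}{(1+\theta s)^2},\qquad\phi(u)-1=\xi\,\frac{1+\theta s}{1+\theta qs},\qquad\phi(u(s))=u(qs).$$
Put $Y(s)=(1-\theta)^2H(u(s))/(1+\theta s)$. Multiplying (3) by $1+\theta s$ yields
$$t(1+s)(1+\theta s)Y(qs)-sY(s)=A(1+\theta s)-(1+\xi)(1+s).$$
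By Lemma 4.1, $A-(1+\xi)=t(1-\theta)A\,\Phi(t\theta,tq;q)$. ∎

For $R=\emptyset$ we have $r=0$ and $A=1+\xi$, which is the solution of (1).

## 5 Proving differential transcendence

A natural boundary rules out D-finiteness but not D-algebraicity, as modular functions show. We will prove that our continued fraction has a natural boundary, and yet that all its derivatives have limits at almost every point of an arc of that boundary. These two properties together exclude a differential equation.

Let $\mathbb D$ be the open unit disc and let $(q)_n=(1-q)\cdots(1-q^n)$. The series
$$\Delta(a,b;q)=\sum_{m,n\ge0}\frac{(-a)^m(-b)^n\,q^{\binom{m+n}2}}{(q)_m(q)_n}$$
is familiar from the enumeration of parallelogram polyominoes (Bousquet-Mélou and Viennot 1992). It is holomorphic on $\mathbb C^2\times\mathbb D$, and $\Delta(0,0;q)=1$. Comparing coefficients gives $\Delta(a,b;q)=\Delta(b,aq;q)-a\,\Delta(aq,bq;q)$. Writing $\Delta_k=\Delta(\lambda_k,\lambda_{k+1};q)$, we obtain
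$$\Delta_k=\Delta_{k+1}-\lambda_k\Delta_{k+2},\qquad\text{and hence}\qquad\Phi(a,b;q)=\Delta_1/\Delta_0. \tag{4}$$

In the next three statements, $\Omega$ is an open disc centred at a point $q_0$ with $|q_0|=1$. The functions $a(q)$ and $b(q)$ are holomorphic on $\Omega$, and neither is identically zero. Each $\Delta_k$ is then a holomorphic function of $q$ on $\Omega^-=\Omega\cap\mathbb D$.

The first proof uses subharmonicity in the spirit of Herman's (1983) bound for Lyapunov exponents.

**Lemma 5.1.** No meromorphic function $f$ on $\Omega$ satisfies $\Delta_1=f\Delta_0$ on $\Omega^-$.

*Proof.* Suppose that $f$ exists. After moving $q_0$ along the circle and shrinking $\Omega$, we may assume that $f$, $a$ and $b$ are holomorphic near $\overline\Omega$, and that $a$, $b$ and $q$ have no zeros there. Define holomorphic functions
$$g_0=1,\qquad g_1=f,\qquad g_{k+2}=(g_{k+1}-g_k)/\lambda_k,$$
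and let $m_k=\max(|g_k|,|g_{k+1}|)$. The functions $\psi_k=k^{-2}\log m_k$ are subharmonic. We make four estimates, in which $C>1$ denotes constants independent of $k$.

1. On $\overline\Omega$ we have $|\lambda_k|\ge C^{-k-1}$, so $m_{k+1}\le2C^{k+1}m_k$. The $\psi_k$ are therefore uniformly bounded above.
2. Fix $q$ with $|q|<1$. By (4), $\Delta_k=g_k\Delta_0$. Since $\lambda_k\to0$, we have $\Delta_k\to1$, so $\Delta_0\neq0$ and $g_k$ converges. Hence $\limsup\psi_k(q)\le0$.
3. Fix $q$ with $|q|>1$. For large $k$ we have $|\lambda_k|\ge2$, and then
$$m_{k+2}\le\frac{2m_k}{\min(|\lambda_k|,|\lambda_{k+1}|)}\le C|q|^{-k/2}m_k.$$
Hence $\limsup\psi_k(q)\le-\frac18\log|q|$.
4. At $q_0$ the $\lambda_k$ are bounded, and $g_k=g_{k+1}-\lambda_kg_{k+2}$ gives $m_k\le Cm_{k+1}$. As $m_0\ge1$, we get $\liminf\psi_k(q_0)\ge0$.

Let $\nu$ be normalized arc length on $\partial\Omega$. The sub-mean inequality and Fatou's lemma, which applies by the first estimate, give
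$$0\le\limsup_k\psi_k(q_0)\le\int\limsup_k\psi_k\,d\nu\le-\frac18\int\max(0,\log|q|)\,d\nu<0.$$
This is a contradiction. ∎

The treatment of the small denominators $(q)_n$ in the next proof goes back to Hardy and Littlewood (1946).

**Lemma 5.2.** Suppose that $|a|,|b|\le\rho<1$ on $\Omega$. At almost every $\zeta\in\Omega\cap\partial\mathbb D$, the functions $\Delta_0$, $\Delta_1$ and all their derivatives have finite non-tangential limits.

*Proof.* The set of $\zeta$ on the circle with $|1-\zeta^k|<\gamma k^{-2}$ has measure $O(\gamma k^{-2})$. Thus for almost every $\zeta$ there is a $\gamma>0$ such that $|1-\zeta^k|\ge\gamma k^{-2}$ for all $k\ge1$.

Fix such a $\zeta$ and any $K>1$. Let $\Sigma$ be the intersection of $\{|q-\zeta|<K(1-|q|)\}$ with a disc about $\zeta$ whose closure lies in $\Omega$. The set $\Sigma$ is convex. For $q\in\Sigma$,
$$|\zeta^k-q^k|\le|\zeta-q|\,(1+|q|+\dots+|q|^{k-1})\le K(1-|q|^k)\le K|1-q^k|.$$
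Therefore $|1-q^k|\ge\gamma k^{-2}/(1+K)$ on $\Sigma$.

Now consider Euler's identity
$$\sum_{n\ge0}\frac{y^n}{(q)_n}=\exp\sum_{k\ge1}\frac{y^k}{k(1-q^k)}.$$
The $j$-th $q$-derivative of the $k$-th term of the exponent is $O(k^{3j+1}|y|^k)$ on $\Sigma$. So each $q$-derivative of the right side is bounded for $q\in\Sigma$ and $|y|=\sqrt\rho$. By Cauchy's estimate in $y$, the $j$-th derivative of $1/(q)_n$ is $O(\rho^{-n/2})$ on $\Sigma$, with a constant independent of $n$.

Cauchy's estimate in $q$ shows that the $j$-th derivative of $a^mb^n$ is $O(\rho^{m+n})$ on $\Sigma$. That of $q^N$ has modulus at most $N^j$. Termwise differentiation now shows that every derivative of $\Delta_0$ and $\Delta_1$ is bounded on $\Sigma$. Each of them is consequently Lipschitz on this convex set, and has a limit at $\zeta$. ∎

We also need *Privalov's uniqueness theorem* (Koosis 1998, Chapter III): a holomorphic function on $\mathbb D$ with non-tangential limit $0$ on a set of positive measure is identically zero. It applies equally to $\Omega^-$ and the arc $\Omega\cap\partial\mathbb D$, because a conformal map $\Omega^-\to\mathbb D$ extends conformally across that arc. We combine it with the classical observation that a smooth solution of an algebraic differential equation is analytic wherever the separant is non-zero.

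**Theorem 5.3.** Suppose that $|a(q_0)|<1$, $|b(q_0)|<1$ and $\Delta_0\not\equiv0$. Then $f=\Delta_1/\Delta_0$ satisfies no equation $E(q,f,\dots,f^{(m)})=0$ on $\Omega^-$ in which $E(q,y_0,\dots,y_m)$ is a non-zero polynomial in the $y_i$ with coefficients holomorphic on $\Omega$.

*Proof.* Shrink $\Omega$ so that Lemma 5.2 applies. Suppose that such an equation exists. Choose one with $m$ minimal, and then with minimal degree in $y_m$. Let $S=\partial E/\partial y_m$ be its separant. By minimality, $S(q,f,\dots,f^{(m)})$ is not identically zero. It has the form $Z/\Delta_0^N$, where $Z$ is a polynomial in $\Delta_0$, $\Delta_1$ and their derivatives, with coefficients holomorphic on $\Omega$.

By Lemma 5.2 and Privalov's theorem, there is a point $\zeta\in\Omega\cap\partial\mathbb D$ where all these derivatives have limits and the limits of $Z$ and $\Delta_0$ are non-zero. Along the radius ending at $\zeta$, the vector $(f,\dots,f^{(m)})$ therefore tends to a finite vector $\mathbf v$ with $S(\zeta,\mathbf v)\ne0$.

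Differentiating $E=0$ and dividing by $S$ gives an equation
$$f^{(m+1)}=T(q,f,\dots,f^{(m)}),$$
with $T$ holomorphic near $(\zeta,\mathbf v)$. By Cauchy's existence theorem, it has a solution $\tilde f$, holomorphic on a disc about $\zeta$, with initial data $\mathbf v$.

On a final segment of the radius, $f$ and $\tilde f$ solve the same initial value problem with a Lipschitz right side, so they agree there. By the identity theorem, $\Delta_1=\tilde f\Delta_0$ on the part of a small disc about $\zeta$ that lies in $\mathbb D$. This contradicts Lemma 5.1. ∎

To return to generating functions, let
$$p=\frac{1-2x-\sqrt{1-4x}}{2x}=x+2x^2+5x^3+\cdots,\qquad\text{so that}\qquad x=\frac p{(1+p)^2}.$$

**Corollary 5.4.** Let $a$, $b$ and $q$ be non-zero algebraic power series in $x$ without constant term. Let $A$ be a convergent power series such that $f=\Phi(a,b;q)$ is a rational function of $A$ whose coefficients are algebraic series.

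1. The series $A$ is not D-finite.
2. Suppose that $q=p^2$, and that $a$ and $b$ are rational functions of $p$ which both have modulus less than $1$ at a point $p_0$ of the unit circle. Then $A$ is not D-algebraic.

*Proof.* For the first part, suppose that $A$ is D-finite. Near a small generic point $x_1$, take $q$ as the variable. Then $x$, $a$, $b$ and the coefficients of the rational function are algebraic in $q$, and $A$ is D-finite in $q$. Together they have finitely many possible singularities. We can choose $x_1$ so that the radial segment from $q(x_1)$ to the unit circle avoids them.

All these functions then continue to a convex neighbourhood $V$ of the segment, and $f$ continues meromorphically to $V$. The identity $\Delta_1=f\Delta_0$ persists on $V\cap\mathbb D$, contradicting Lemma 5.1.

For the second part, suppose that $A$ is D-algebraic. Then $f$ satisfies an algebraic differential equation in $p$. The functions $\Delta_0$ and $\Delta_1$ are holomorphic in $p$ on $\mathbb D$ minus the poles of $a$ and $b$. This set is connected, and $\Delta_0=1$ at $p=0$. Thus $\Delta_1/\Delta_0$ satisfies the equation throughout it. Near $p_0$ we may use $q=p^2$ as the variable, which contradicts Theorem 5.3. ∎

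The strict inequality in the second part is needed. The choice $a=-p$, $b=-p^2$ gives the Rogers–Ramanujan continued fraction, which is a modular function up to a factor $p^{1/5}$ and is therefore D-algebraic.

**Corollary 5.5.** In the setting of Theorem 4.3, suppose that $A_{Q\cup R}$ and $A_P$ are algebraic. Then $A_{1\oplus P}$ is algebraic if $w=0$ or $r=0$, and is not D-finite otherwise.

*Proof.* If $wr=0$, then $t\theta=0$ and $\Phi=1$. Otherwise $t\theta$, $tq$ and $q$ are non-zero, and Corollary 5.4 applies. Convergence of $A_{1\oplus P}$ follows from Theorem 4.3 and (4). ∎

## 6 Two differentially transcendental classes

We now take $Q=\emptyset$ and $R=\{12\}$, so that $P=\{3412\}$ and $1\oplus P=\{14523\}$. The only white block is $1$, so $w=x$. The red blocks are the skew-indecomposable members of $\mathcal C(\{3412\})$ of size at least two.

**Lemma 6.1.** The red blocks are counted by
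$$r(x)=\frac{x^2(1-x)(1-2x+2x^2)}{1-6x+11x^2-9x^3+2x^4}=x^2+3x^3+11x^4+40x^5+\cdots.$$

*Proof.* Let $\sigma$ be a red block with $n$ left-to-right minima. Since $\sigma$ neither starts with its maximum nor ends with its minimum, row $1$ and column $n$ both contain an active cell. Its chain therefore starts at some $(1,j)$ and ends at some $(i,n)$.

If $i>1$ and $j<n$, then $\mu_1$, a point of $(1,j)$, $\mu_n$ and a point of $(i,n)$ form $3412$. Hence $(1,n)$ is active, and the active cells all lie in row $1$ or all lie in column $n$. Taking inverses preserves the class and exchanges these two cases, so we consider the first.

The weight of $(1,j)$ is decreasing for $j<n$, since an occurrence of $12$ there would form $3412$ with $\mu_n$ and a point of $(1,n)$.

Conversely, give $(1,n)$ a non-empty weight in $\mathcal C(\{3412\})$, and give the other cells of row $1$ decreasing, possibly empty, weights. The resulting permutation is skew-indecomposable, because a point of $(1,n)$ is north-east of every minimum. Suppose that it has an occurrence of $3412$. The last point of the occurrence is not a left-to-right minimum, so it lies in row $1$, and so do the first two points. These two points are increasing, so they lie in $(1,n)$. The last two points are further right and lie in that cell too, which is impossible.

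Writing $B=A_{\{3412\}}$, we conclude that
$$r=(B-1)\sum_{n\ge1}x^n\Big(\frac2{(1-x)^{n-1}}-1\Big)=(B-1)\,\frac{x(1-2x+2x^2)}{(1-x)(1-2x)}.$$
By (2), $B=1/(1-x)+r/(1-x)^2$. Solving for $r$ gives the result. ∎

**Theorem 6.2.** Let $t=r(x)\,p(1+p)/(1-p)^2$, with $r$ as in Lemma 6.1. The generating function of $\mathrm{Av}(2314,3124,14523)$ is
$$\cfrac{1+p}{1-\cfrac{t(1-p)}{1-\cfrac{tp}{1-\cfrac{tp^2}{1-\cfrac{tp^3}{1-\cdots}}}}}=1+x+2x^2+6x^3+22x^4+89x^5+375x^6+1602x^7+\cdots.$$
It is differentially transcendental.

*Proof.* For $w=x$, Theorem 4.3 has $\xi=\eta=\theta=p$ and $q=p^2$, which gives the formula. At $p_0=e^{2\pi i/3}$ we have $x=1$. Since $r(1)=0$, both $a=tp$ and $b=tp^2$ vanish at $p_0$. Corollary 5.4 applies. ∎

Theorems 3.3 and 6.2 together determine the nature of the generating function for every pattern of size four.

**Corollary 6.3.**

1. For $\pi$ of size four, the generating function of $\mathrm{Av}(2314,3124,1\oplus\pi)$ is differentially transcendental if $\pi=3412$, and algebraic otherwise.
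2. For every $k\ge1$, the generating function of $\mathrm{Av}(2314,3124,(12\cdots k)\oplus3412)$ is differentially transcendental.

*Proof.* Let $\pi\ne3412$. By Theorem 3.3, it suffices to show that the auxiliary series $A_{P'}$ are algebraic.

If $P'$ contains a pattern of size at most three, then $\mathcal C(P')$ is, up to symmetry, a finitely based subclass of $\mathrm{Av}(132)$ or $\mathrm{Av}(321)$. All such classes have algebraic generating functions (Albert and Atkinson 2005; Albert, Brignall, Ruškuc and Vatter 2019).

Otherwise $P'=\{\pi\}$. If $\pi$ is $2314$ or $3124$, then $A_{P'}=A_\emptyset$, which is algebraic by (1). For the remaining $\pi$, we use the enumeration completed by Callan, Mansour and Shattuck (2017). It shows that every class defined by three patterns of size four, other than the symmetries of $\mathrm{Av}(4123,4231,4312)$, has an algebraic generating function. None of the three patterns in that exception is a symmetry of $2314$.

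For the second part, $(12\cdots k)\oplus3412$ is skew-indecomposable. By (1), the generating function for $k$ is a rational function of $x$ and the generating function for $k+1$. The claim follows from Theorem 6.2 by induction. ∎

Our last application lies outside $\mathrm{Av}(2314,3124)$. It proves the conjecture of Albert, Homberger, Pantone, Shar and Vatter (2018) for their three-pattern class. The combinatorial input is entirely due to Zinn-Justin, who also obtained an equivalent solution in terms of $q$-series.

**Theorem 6.4.** The generating function of $\mathrm{Av}(4123,4231,4312)$ is differentially transcendental.

*Proof.* Write the generating function as $1+xg$. Zinn-Justin (2026, Proposition 3.1) shows that there is a series $\Psi(v)\in p\,\mathbb Q[v][[p]]$ with
$$p(p-v)(1-p^2v)\,\Psi(p^2v)+(1-p)^2(1+p)\,v\,\Psi(v)=p^2g\,(1-v)-p(1+p)(p-v).$$
Put $t=p/\big((1-p)^2(1+p)\big)$ and $Y(s)=\Psi(-ps)/t$. Setting $v=-ps$ and dividing by $p^2$ gives
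$$t(1+s)(1+p^3s)Y(p^2s)-sY(s)=g\,(1+ps)-(1+p)(1+s).$$
By Lemma 4.1,
$$g=\frac{1+p}{1-t(1-p)\,\Phi(tp^3,tp^2;p^2)}.$$
At $p_0=i$ we have $|t|=1/(2\sqrt2)<1$, so Corollary 5.4 applies. ∎

## 7 Conclusion

**More large components.** Theorems 2.2 and 3.2 put no restriction on the shape of the patterns. However, we have not determined the nature of $A_{1\oplus P}$ for general patterns with two different large components, or with three or more. It is natural to ask whether, for $\pi\in\mathcal C(\emptyset)$, two large components always make $A_{\{1\oplus\pi\}}$ differentially transcendental.

**Larger parameters.** Theorem 5.3 requires $|a|,|b|<1$ at one point of the unit circle. A version for parameters of modulus greater than $1$ could strengthen more cases of Corollary 5.5 to differential transcendence.

**Two-pattern classes.** We have not settled the corresponding conjecture for $\mathrm{Av}(4123,4312)$. The proof of Theorem 5.3 uses only a natural boundary and the existence of non-tangential limits of all derivatives, so it may apply to Zinn-Justin's solution of that class as well.
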